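\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cum}{Cum}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
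\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The range of the CLT for products of linear forms]{The optimal range of the Central Limit Theorem for products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the points of a random unimodular lattice in $\bR^d$ which lie in a large box and at which a product of $d$ linear forms takes a value in a given interval. The interval may shrink, grow or move as the box expands. For $d\ge5$ we give a necessary and sufficient condition for this count to satisfy a Central Limit Theorem. For $d=3,4$ the same condition is necessary, and it is sufficient for intervals in a bounded range and for dilates of a fixed interval. For dilates too large to satisfy the condition, the limit law is stable of index $2d/(d+1)$ in every dimension $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

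Let $\cL_d$ be the space of unimodular lattices in $\bR^d$, with its $\SL_d(\bR)$-invariant probability measure $\lambda_d$. A family of bounded domains $\Omega_T$ gives rise to the random variables
$$
\cD_T(\Lambda)=|\Lambda\cap\Omega_T|-\vol(\Omega_T),\qquad \Lambda\in\cL_d .
$$
For increasing families, Schmidt \cite{Sch} proved that almost surely $\cD_T=O(\vol(\Omega_T)^{1/2+\eps})$, as one would expect of a sum of independent terms.

Bj\"orklund and Gorodnik \cite{BG0} asked whether $\cD_T$ is also asymptotically Gaussian. They considered the part of a box of size $T$ on which a product of $d$ linear forms takes values in a fixed interval, and announced a Central Limit Theorem (CLT) for $d\ge4$. Their full proof \cite{BG2} covers $d\ge9$. Other tessellated domains are treated in \cite{DFV,Das}. Recently Bj\"orklund, Fregoli and Gorodnik \cite{BFG} proved a CLT for the related problem of multiplicative Diophantine approximation in the plane, in which the interval may shrink like a restricted power of $\log T$.

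Here we let the interval depend on $T$ in an arbitrary way and ask exactly when the CLT holds. The following heuristics suggest the answer. The count is a sum over the lattice points in $\Omega_T$, so there should be many of them. By Poisson summation, $\cD_T$ is also a sum over the dual lattice, and its variance comes from the dual vectors in a certain region. There should be many of these as well. When the interval is dilated, the first region grows but the second one shrinks, so Gaussian behaviour must eventually stop. We shall see that for $d\ge5$ these two obstructions are the only ones.

\section{Main results}

\subsection{The Gaussian range}

Let $d\ge3$, let $L_1,\ldots,L_d$ be linear forms on $\bR^d$ with determinant $\pm1$, and put $N=L_1\cdots L_d$. Any independent forms can be brought to this case by rescaling. Given $I=(a,b)$ with $0\le a<b$, set
$$
\Omega_T=\big\{x\in\bR^d:\ N(x)\in I\ \text{ and }\ |L_1(x)|,\ldots,|L_d(x)|<T\big\}.
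$$
Both $a$ and $b$ may depend on $T$. Our standing assumption is that $b=o(T^d)$, that is,
$$
\tau:=\log(T^d/b)\longrightarrow\infty .
$$
We write $\ell=b-a$ and
$$
W=\frac{2^{d-1}}{(d-1)!}\,\tau^{d-1},\qquad V=\ell\,W,\qquad V^*=\frac{b^{d-1}}{\ell^{d}}\,W .
$$
Then $\vol(\Omega_T)\sim V$, while $V^*$ measures the dual region mentioned above. Let $\kappa=1$ for odd $d$ and $\kappa=2$ for even $d$, and put
$$
\sigma(I)^2=\frac{\kappa}{\zeta(d)\,\ell}\sum_{p,q\ge1}\big|p^{-d}I\cap q^{-d}I\big| .
$$
This number lies between $\kappa$ and $\kappa\,\zeta(d/2)^2/\zeta(d)$.

\begin{theorem}[CLT in the optimal range]\label{th:clt}
Let $d\ge3$ and consider the condition
\begin{equation}\label{eq:cond}
V\to\infty\quad\text{and}\quad V^*\to\infty\qquad\text{as }T\to\infty .
\end{equation}
\begin{enumerate}
\item[(i)] Assume \eqref{eq:cond}. If $d\in\{3,4\}$, assume also that $a=O(1+\ell)$. Then for every $z\in\bR$,
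$$
\lambda_d\left(\left\{\Lambda:\ \frac{\cD_T(\Lambda)}{\sigma(I)\vol(\Omega_T)^{1/2}}<z\right\}\right)\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^z e^{-t^2/2}\,dt .
$$
\item[(ii)] If \eqref{eq:cond} fails, then there are no constants $m_T\in\bR$, $s_T>0$ for which $(\cD_T-m_T)/s_T$ converges in distribution to the standard Gaussian law.
\end{enumerate}
\end{theorem}

For a fixed interval this gives the CLT of \cite{BG0,BG2} in every dimension $d\ge3$. For $I=(0,b)$ and any $d\ge3$, the CLT holds if and only if
$$
b\,(\log T)^{d-1}\to\infty\quad\text{and}\quad b/(\log T)^{d-1}\to0 .
$$
For $d\ge5$ it holds for the unit intervals $(a,a+1)$ in the whole range $a=o(T^d)$.

We expect that the extra hypothesis for $d=3,4$ is unnecessary, but we have not been able to remove it. Our argument for short intervals far from the origin uses fourth moments of Siegel transforms, which are in general infinite in these two dimensions.

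\subsection{Beyond the Gaussian range}

Put
$$
\alpha=\frac{2d}{d+1},\qquad A=b^{1-1/\alpha}\,W^{1/\alpha},\qquad
\Phi(s)=\sum_{k\ge1}\frac{\cos\big(2\pi ks+\frac{d-3}{4}\pi\big)}{k^{(d+1)/2}} .
$$
Note that $A=V^{1/2}(V^*)^{1/(2d)}$. Thus $A$ is much smaller than the standard deviation of $\cD_T$ when $V^*\to0$.

\begin{theorem}[Stable law for lattice counting]\label{th:stable}
Let $d\ge3$, fix $0\le\vartheta<1$, and let $I=(\vartheta^db,b)$ with $b/W\to\infty$. Then $\cD_T/A$ converges in distribution to the $\alpha$-stable law with characteristic function
\begin{equation}\label{eq:LK}
\exp\Big(\int_\bR(e^{itx}-1-itx)\,d\nu(x)\Big),
\end{equation}
where $\nu(\{\pm x>s\})=c_\pm s^{-\alpha}$ for $s>0$, and
$$
c_\pm=\frac{1}{\kappa\zeta(d)}\Big(\frac{\kappa}{\pi\sqrt d}\Big)^{\alpha}\lim_{S\to\infty}\frac1S\int_0^S\big(\Phi(s)-\vartheta^{(d-1)/2}\Phi(\vartheta s)\big)_\pm^{\alpha}\,ds>0 .
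$$
\end{theorem}

Here $x_\pm=\max(\pm x,0)$. More generally, Theorem \ref{th:id} below gives the asymptotic law of $\cD_T/A$ for all intervals with $V^*=O(1)$. This includes the transition between the Gaussian and the stable laws.

A change of behaviour between thin and thick annuli is familiar for a fixed planar lattice and a random radius, see Bleher and Lebowitz \cite{BL} and Hughes and Rudnick \cite{HR}. The mechanism behind Theorem \ref{th:stable}, a Poisson process of exceptional dual vectors carrying independent phases, is the one by which Dolgopyat and Fayad \cite{DF} obtained Cauchy laws for boxes. See also \cite{Tre}, and \cite{BG3} for other Poisson laws on $\cL_d$.

\section{Ingredients in the proofs}

By invariance of $\lambda_d$ we may take $L_i(x)=x_i$. We write $\bE$ for integration against $\lambda_d$, $e(t)=e^{2\pi it}$, and $\cF f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The letter $c$ denotes positive constants. To prove a limit relation it suffices to prove it along a subsequence of any given sequence $T\to\infty$, and we pass to subsequences freely.

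\subsection{Siegel transforms and duality}

We use the mean value formula of Siegel and Rogers \cite{Rog}: for $1\le k<d$ and Borel $F\ge0$,
\begin{equation}\label{eq:rogers}
\bE\sum_{\substack{y_1,\ldots,y_k\in\Lambda\\ \text{linearly independent}}}F(y_1,\ldots,y_k)=\int_{(\bR^d)^k}F .
\end{equation}
For an even function $g$, let $Pg(\Lambda)$ be the sum of $g(x)$ over the pairs $\pm x$ of primitive vectors in $\Lambda$, and let $Qg=Pg-\bE Pg$. M\"obius inversion in \eqref{eq:rogers} with $k=1,2$ gives
\begin{equation}\label{eq:iso}
\bE Pg=\frac1{2\zeta(d)}\int g,\qquad \|Qg\|_2^2=\frac{\|g\|_2^2}{2\zeta(d)},\qquad \|Qg\|_1\le\|g\|_1 .
\end{equation}
In particular, for disjoint symmetric sets $U,U'$ the counts $X=P\one_U$ and $X'=P\one_{U'}$ satisfy
\begin{equation}\label{eq:pairs}
\bE X\le\vol(U),\qquad \bE X(X-1)\le\vol(U)^2,\qquad \bE XX'\le\vol(U)\vol(U').
\end{equation}
By \eqref{eq:iso}, $Q$ extends to the even functions in $L^1+L^2$.

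Since $d\ge3$, the map $f\mapsto f^\flat=\sum_{k\in\bZ\setminus\{0\}}f(k\,\cdot)$ is bounded on $L^1$ and on $L^2$. Put $Df=Qf^\flat$. For integrable $f$ we have $Df=\widehat f-\int f$, where $\widehat f(\Lambda)=\sum_{x\in\Lambda\setminus\{0\}}f(x)$ is the Siegel transform. Thus $\cD_T=D\chi$, where $\chi$ is the indicator function of $\Omega_T$. Because $1<\alpha<2$, the weak space $L^{\alpha,\infty}$ is normable and embeds in $L^1+L^2$. Hence
\begin{equation}\label{eq:Dbound}
\|Df\|_2\ll\|f\|_2\quad\text{and}\quad\|Df\|_1\ll\|f\|_{\alpha,\infty}.
\end{equation}

For Schwartz functions, Poisson summation gives $Df(\Lambda)=D(\cF f)(\Lambda^*)$, where $\Lambda^*$ is the dual lattice. This extends to $L^2$ by density. As $D$ annihilates odd functions,
\begin{equation}\label{eq:dual}
Df(\Lambda)=D(\re\cF f)(\Lambda^*)\qquad\text{for real }f\in L^2 .
\end{equation}
Recall that $\Lambda\mapsto\Lambda^*$ preserves $\lambda_d$.

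\subsection{Logarithmic coordinates and the variance}

Let $\ga=\{w\in\bR^d:\sum w_i=0\}$, with the measure $dw=dw_1\cdots dw_{d-1}$, and let $\sa_w=\operatorname{diag}(e^{w_1},\ldots,e^{w_d})$. For $N(x)\ne0$ define $u(x)\in\ga$ by $|x_i|=|N(x)|^{1/d}e^{u_i(x)}$. The map $(N,u)$ sends Lebesgue measure to $2^{d-1}dr\,dw$ on $\bR\times\ga$. The simplex $\Sigma=\{w\in\ga:\max_iw_i<1/d\}$ has volume $1/(d-1)!$, and
$$
\Omega_T=\{N\in I,\ u\in\log(T^d/N)\,\Sigma\}.
$$
Put $B=\tau\Sigma$, so that $2^{d-1}|B|=W$. For every $m$ we have $\int_I\log^m(b/r)\,dr\ll_m\ell$, and therefore
\begin{equation}\label{eq:product}
\|\chi-\one_I(N)\one_B(u)\|_2^2\ll V/\tau .
\end{equation}
It follows that $\vol(\Omega_T)\sim V$. Since $u(kx)=u(x)$, \eqref{eq:iso} also gives
$$
\bE\cD_T^2=\frac{W}{2\zeta(d)}\int_\bR\Big(\sum_{k\ne0}\one_I(k^dr)\Big)^2dr+o(V)=\big(\sigma(I)^2+o(1)\big)V .
$$

For a fixed integer $n$, we cut $B$ into the slabs
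$$
B_k=\{w\in B:\ k/n\le(w_2-w_1)/\tau<(k+1)/n\},\qquad -n\le k<n .
$$
The same inequalities cut $-B$ into slabs $B_k^-$. Every slab has volume $O(W/n)$. If $E$ is a slab or $\pm B$, then $E$ is convex of diameter $O(\tau)$, so
\begin{equation}\label{eq:folner}
|E\,\triangle\,(E+w)|\ll|w|\,W/\tau .
\end{equation}

\subsection{Averaging along a shear}

Let $\sn_sx=(x_1+sx_2,x_2,\ldots,x_d)$. For $\rho>0$ let $u^\rho(x)=u(x')$, where $x'$ is obtained from $x$ by changing $x_1$ so that $|N(x')|=\rho$. The difference $u^\rho-u$ depends only on $|N|/\rho$ and is $O(|\log(|N|/\rho)|)$. The shear fixes $u^\rho$ and translates $N$:
\begin{equation}\label{eq:shear}
N(\sn_sx)=N(x)\pm s\rho\,e^{w_2-w_1},\qquad w=u^\rho(x),
\end{equation}
where the sign is that of $x_3\cdots x_d$. Different slabs therefore move at very different speeds, like the blocks of a lacunary series \cite{SZ}.

Put $\cA_Sg=\frac1{2S}\int_{-S}^Sg\circ\sn_s\,ds$. If $Y$ is a function on $\cL_d$ with $|Y|\le1$, then
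\begin{equation}\label{eq:average}
|\bE(Y\,Qg)|\ll\|g\|_2\sup_{|s|\le S}\|Y\circ\sn_s-Y\|_2+\|\cA_Sg\|_2 ,
\end{equation}
and the same holds with $D$ in place of $Q$. To see this, write $\bE(Y\,Qg)=\bE\big((Y\circ\sn_s)\,Q(g\circ\sn_s)\big)$, replace $Y\circ\sn_s$ by $Y$, and average over $s$. Averaging along a unipotent subgroup at an intermediate scale is also the idea behind \cite{BEG}.

\subsection{A Voronoi formula}

Fix $\eta\in C_c^\infty(\ga)$ with $\eta\ge0$ whose translates by $\ga\cap\bZ^d$ sum to $1$. Then $\int\eta=1$. The Fourier transform of $\one_I(N)\eta(u)$ is invariant under sign changes of determinant one, so it has the form $g_I(N,u)$. For a bounded set $E\subset\ga$ put
$$
f_{I,E}=\one_I(N)\,(\one_E*\eta)(u).
$$
Since $\cF(f\circ\sa_{-w})=(\cF f)\circ\sa_w$, in the coordinates $(r,v)=(N,u)$ we have
\begin{equation}\label{eq:conv}
\cF f_{I,E}(r,v)=\int_\ga g_I(r,w)\,\one_{-E}(v-w)\,dw .
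\end{equation}
Set $\kappa(r)=1$ for odd $d$, and $\kappa(r)=2\cdot\one_{\{r>0\}}$ for even $d$.

\begin{lemma}\label{l:phase}
Uniformly over all intervals $I=(a,b)$,
$$
|g_I(r,v)|\ll m_I(r)\,e^{-c|v|},\qquad m_I(r):=\min\big(\ell\,|br|^{-\frac{d-1}{2d}},\ b\,|br|^{-1/\alpha}\big),
$$
and $\int m_I^2\ll\ell$. The function $J(r)=|r|^{1/\alpha}\re\int_\ga g_{(0,1)}(r,v)\,dv$ is bounded and continuous on $\bR\setminus\{0\}$, and
\begin{equation}\label{eq:J}
J(r)=\frac{\kappa(r)}{2\pi\sqrt d}\cos\Big(2\pi d|r|^{1/d}+\frac{d-3}4\pi\Big)+O(|r|^{-1/d}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varsigma$ be the smooth compactly supported measure $\eta(u)\,du$ on $\{N=1\}$. Write $|\xi_i|=ze^{v_i}$, where $z=|r|^{1/d}$. On each sheet of $\{N=1\}$ the phase $x\cdot\xi$ equals $z\sum\pm e^{u_i+v_i}$. It has a critical point only if all signs agree, and then only at $u=-v$. The Hessian of $\sum e^{w_i}$ at $0\in\ga$ is positive definite with determinant $d$.

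By stationary phase \cite[\S7.7]{Hor}, $\cF\varsigma(\xi)$ has a complete asymptotic expansion, uniform in the direction of $\xi$, with leading term
$$
d^{-1/2}\eta(-v)\,z^{-(d-1)/2}\sum_{\pm:\ N(\pm\xi)>0}e\big(\mp(dz+\tfrac{d-1}8)\big).
$$
All terms of the expansion vanish unless $-v\in\supp\eta$, in which case $z\asymp|\xi|$. Now $g_I(r,v)=\int_I\cF\varsigma(\rho^{1/d}\xi)\,d\rho$. For $I=(0,1)$, substitute $\rho=s^d$. The range $s<1/|\xi|$ contributes $O(|\xi|^{-d})$. On the rest, insert the expansion with remainder $O(|s\xi|^{-d-1})$ and integrate its terms by parts. Since $d\ge(d+3)/2$, for $|\xi|\ge1$ we get
$$
g_{(0,1)}(r,v)=\frac{\eta(-v)}{2\pi\sqrt d}\,z^{-(d+1)/2}\sum_{\pm:\ N(\pm\xi)>0}e\big(\mp(dz+\tfrac{d-3}8)\big)+O(|\xi|^{-(d+3)/2}).
$$
In particular, $g_{(0,1)}\ll|\xi|^{-(d+1)/2}$ for all $\xi$. As $|\xi|\ge ze^{c|v|}$, the assertions about $J$ follow.

The second bound in $m_I$ follows from $g_I=g_{(0,b)}-g_{(0,a)}$ and $g_{(0,b)}(r,v)=b\,g_{(0,1)}(br,v)$. The first follows by integrating $\cF\varsigma(\rho^{1/d}\xi)\ll|\rho^{1/d}\xi|^{-(d-1)/2}$ over $I$. Finally, splitting at $|br|=(b/\ell)^d$ gives $\int m_I^2\ll\ell$.
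\end{proof}

By scaling, $\re\int_\ga g_I(r,v)\,dv=A\,G(Wr)$, where
\begin{equation}\label{eq:G}
G(y)=|y|^{-1/\alpha}\Big(J(by/W)-(a/b)^{1-1/\alpha}J(ay/W)\Big)
\end{equation}
and the second term is omitted if $a=0$. Together with \eqref{eq:dual}, the next statement plays the role of Voronoi's formula in the divisor problem.

\begin{proposition}\label{p:voronoi}
The function $\re\cF\chi-A\,G(WN)\one_{-B}(u)$ has norm $o(V^{1/2})$ in $L^2$ and norm $o(A)$ in $L^{\alpha,\infty}$.
\end{proposition}

\begin{proof}
For any function $\psi$ on $\ga$, the definition of $m_I$ gives
\begin{equation}\label{eq:norms}
\|m_I(N)\psi(u)\|_2\ll\ell^{1/2}\|\psi\|_2,\qquad
\|m_I(N)\psi(u)\|_{\alpha,\infty}\ll b^{1-1/\alpha}\|\psi\|_\alpha .
\end{equation}
Choose $C$ with $\pm\supp\eta\subset C\Sigma$, and put $B'=(\tau-C)\Sigma$. By \eqref{eq:conv},
$$
|\re\cF f_{I,B'}-A\,G(WN)\one_{-B}(u)|\ll m_I(N)\psi(u),
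$$
where $\psi(v)=\int e^{-c|w|}|\one_{-B'}(v-w)-\one_{-B}(v)|\,dw$. We have $\psi\ll1$ and, by \eqref{eq:folner}, $\int\psi\ll W/\tau$. So this difference is acceptable in both norms. Also $\|\chi-f_{I,B'}\|_2^2\ll V/\tau$, which proves the $L^2$ statement.

It remains to bound $\cF(\chi-f_{I,B'})$ in $L^{\alpha,\infty}$. For $m\ge0$ let
$$
E_m=(\tau-C+m+1)\Sigma\setminus(\tau-C+m)\Sigma,\qquad I_m=I\cap(0,be^{2C-m}).
$$
Let $\square=(-T,T)^d$. The function $f_{I,B'}$ vanishes outside $\square$. If $x\in\square$ and $f_{I,E_m}(x)\ne0$, then $u(x)\notin(\tau-2C+m)\Sigma$, which forces $N(x)\in I_m$. Hence
$$
\chi-f_{I,B'}=\sum_{m\ge0}\one_\square\,f_{I_m,E_m}\qquad\text{in }L^2 .
$$
By the theorem of M.~Riesz, $\one_\square$ is a Fourier multiplier on $L^p$ for $1<p<\infty$, with norm independent of $T$. By interpolation the same holds on $L^{\alpha,\infty}$. So \eqref{eq:conv} and \eqref{eq:norms} give
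$$
\|\cF(\chi-f_{I,B'})\|_{\alpha,\infty}\ll\sum_{m\ge0}(be^{-m})^{1-1/\alpha}(\tau+m)^{(d-2)/\alpha}\ll A\,\tau^{-1/\alpha}.\qedhere
$$
\end{proof}

\subsection{Fourth moments}

Rogers' moment formula gives Gaussian limits when the dimension tends to infinity \cite{SS}. In fixed dimension only finitely many moments exist, but the fourth one will be enough for us. For a primitive subgroup $M<\bZ^4$ of rank $k$, with a basis given by the columns of $(m_{ij})$, put
$$
\cI_M=\int_{(\bR^d)^k}\prod_{i=1}^4f_i\Big(\sum_{j=1}^km_{ij}y_j\Big)\,dy .
$$
We call $M$ \emph{generic} if $k=2$ and all $2\times2$ minors $p_{ij}$ of the basis matrix are non-zero. For such $M$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:generic}
|\cI_M|\le p(M)^{-d/2}\prod_i\|f_i\|_2,\qquad p(M)=\max(|p_{12}p_{34}|,|p_{13}p_{24}|,|p_{14}p_{23}|).
\end{equation}

\begin{lemma}\label{l:four}
Let $d\ge5$, and let $f_1,\ldots,f_4$ be real Schwartz functions depending on $T$, with $\|f_i\|_2\ll1$ and $\|f_i\|_4+\|\cF f_i\|_4\to0$. Suppose that $\cI_M\to0$ for each generic $M$. Then, with $C_{ij}=\bE(Df_i\,Df_j)$,
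$$
\bE(Df_1\,Df_2\,Df_3\,Df_4)=C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23}+o(1).
$$
\end{lemma}

\begin{proof}
A quadruple $(x_i)\in\Lambda^4$ determines the group $M$ of integer vectors orthogonal to all linear relations among the $x_i$. Then $x_i=\sum_jm_{ij}y_j$ for unique linearly independent $y_j\in\Lambda$. By \eqref{eq:rogers}, $\bE\prod\widehat f_i=\sum\cI_M$, where $M$ runs over the primitive subgroups whose basis matrix has no zero row. The sum converges absolutely, because Siegel transforms of rapidly decreasing functions lie in $L^p$ for $p<d$ (see \cite[Lemmas 3.1 and 3.10]{EMM}).

If $M$ contains the $i$th coordinate vector, then $\int f_i$ splits off from $\cI_M$ as a factor. By inclusion--exclusion, centring the $\widehat f_i$ removes exactly the $M$ which contain a coordinate vector. The remaining $M$ have rank $1$, $2$ or $3$, and in rank $2$ no three rows are parallel.

\emph{Rank $1$.} Here $M=\bZ m$ with all $m_i\ne0$, and $|\cI_M|\le\prod|m_i|^{-d/4}\|f_i\|_4$.

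\emph{Rank $3$.} Here $M=m^\perp$ with $m$ primitive and all $m_i\ne0$. Fourier inversion gives $\cI_M=\int\prod\cF f_i(m_i\xi)\,d\xi$, so $|\cI_M|\le\prod|m_i|^{-d/4}\|\cF f_i\|_4$.

\emph{Rank $2$ with exactly one pair of parallel rows}, say the first two. Then
$$
M=\{(pz,qz,z_3,z_4):\ m_0z+m_3z_3+m_4z_4=0\},
$$
where $(p,q)$ and $(m_0,m_3,m_4)$ are primitive with non-zero entries. With $g=f_1(p\,\cdot)f_2(q\,\cdot)$, we have $\cI_M=\int\cF g(m_0\xi)\cF f_3(m_3\xi)\cF f_4(m_4\xi)\,d\xi$. By H\"older and Plancherel,
$$
|\cI_M|\le|m_0|^{-d/2}|pqm_3m_4|^{-d/4}\|f_1\|_4\|f_2\|_4\|\cF f_3\|_4\|\cF f_4\|_4 .
$$

Since $d/4>1$, these three families contribute $o(1)$. The groups of rank $2$ with two pairs of parallel rows are direct sums, and they give exactly the three products of covariances.

Only the generic $M$ remain. Such an $M$ is determined by its minors, which satisfy $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. By the divisor bound, there are $O_\eps(p^{1+\eps})$ of them with $p(M)=p$. As $d/2>2$, the bounds \eqref{eq:generic} are summable, and dominated convergence applies.
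\end{proof}

\subsection{Estimates on correlations}

The next two known estimates are used only in Section \ref{sec:low}. Below, $Z$ runs over monomials in a fixed basis of $\mathfrak{sl}_d(\bR)$, acting as differential operators.

First, by exponential mixing \cite[Cor.~3.5]{KM}, there is $m$ such that for smooth $R$ on $\cL_d$ with square-integrable derivatives,
\begin{equation}\label{eq:mix}
|\cov(R,R\circ\sa_w)|\ll e^{-c|w|}\max_{\deg Z\le m}\|ZR\|_2^2 .
\end{equation}
Second, for every $r\ge3$ there are $c_r>0$ and a Sobolev norm $\cS$ such that for $F\in C_c^\infty(\cL_d)$ the joint cumulants satisfy
\begin{equation}\label{eq:cum}
|\cum(F\circ\sa_{w_1},\ldots,F\circ\sa_{w_r})|\ll_r e^{-c_r\max|w_i-w_j|}\,\cS(F)^r .
\end{equation}
This follows from multiple mixing \cite[Th.~1.1]{BEG} by \cite[Props.~6.1 and 6.2]{BG1}. There one takes $\beta_1,\ldots,\beta_r$ to be a geometric progression with large ratio, ending at half the diameter of the tuple. We need only one property of $\cS$: for some $m$, we have $\cS(F)\ll L^m\max_{\deg Z\le m}\|ZF\|_\infty$ whenever $L\ge1$ and $F$ vanishes on all lattices having a non-zero vector shorter than $1/L$.

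\section{The Central Limit Theorem for \texorpdfstring{$d\ge5$}{d at least 5}}

We prove Theorem \ref{th:clt}(i) for $d\ge5$ and arbitrary intervals. Fix $n$, and put
$$
f_k=V^{-1/2}\one_I(N)\one_{B_k}(u),\qquad Y_k=Df_k .
$$
By \eqref{eq:product}, $V^{-1/2}\cD_T-\sum_kY_k\to0$ in $L^2$. The $f_k^\flat$ have disjoint supports, so the $Y_k$ are orthogonal, and $\bE Y_k^2\ll1/n$. Pass to a subsequence along which $\sigma(I)\to\sigma$ and, for every $n$, the vector $(Y_k)_k$ converges in distribution to a vector $(Z_{n,k})_k$. The law of $\sum_kZ_{n,k}$ is the limit law of $V^{-1/2}\cD_T$, so it does not depend on $n$. We may change the $f_k$ by $o(1)$ in $L^2$ without affecting these limits.

\subsection{The martingale property}

By \eqref{eq:folner} we may replace $u$ by $u^b$ in the definition of $f_k$, and we do so in this subsection. Fix $k$, real numbers $t_l$ and $\eps>0$. We apply \eqref{eq:average} with
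$$
Y=\exp\Big(i\sum_{l<k}t_lY_l\Big),\qquad S=(\ell/b)\,e^{-\tau(k/n+\eps)} .
$$
Let $l<k$ and $|s|\le S$. By \eqref{eq:shear}, $\sn_s$ translates $N$ by at most $\ell e^{-\eps\tau}$ over $B_l$. Hence $\|f_l\circ\sn_s-f_l\|_2^2\ll e^{-\eps\tau}$, and $\|Y\circ\sn_s-Y\|_2\to0$ uniformly in $s$.

The part of $f_k$ with $(w_2-w_1)/\tau<k/n+2\eps$ has $L^2$-norm $O(\eps^{1/2})$. Over the rest of $B_k$, the operator $\cA_S$ averages $\one_I$ over intervals of length at least $\ell e^{\eps\tau}$. The result is bounded by $V^{-1/2}e^{-\eps\tau}$ and has $L^1$-norm at most $V^{1/2}$, so it tends to zero in $L^2$.

As $\eps$ is arbitrary, $\bE(Y\,Y_k)\to0$. The $Y_k$ are bounded in $L^2$, so we can pass to the limit:
$$
\bE\Big(Z_{n,k}\exp\Big(i\sum_{l<k}t_lZ_{n,l}\Big)\Big)=0\qquad\text{for all }(t_l).
$$
This says that $(Z_{n,k})_k$ is a sequence of martingale differences.

\subsection{Bounded approximations}

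We now use \eqref{eq:cond} to make both $f_k$ and its Fourier transform uniformly small. Start from $f=V^{-1/2}f_{I,B_k}$, which differs from $f_k$ by $o(1)$ in $L^2$. By \eqref{eq:conv} and the first bound in Lemma \ref{l:phase},
$$
|\cF f|\ll(V^*)^{-\frac1{2d}}\,|WN|^{-\frac{d-1}{2d}}\,\psi(u),\qquad\text{where }\psi\ll1\text{ and }\int\psi\ll W .
$$
Since $V^*\to\infty$, the function $g=\cF f\cdot\one_{\{|WN|\le1\}}$ tends to zero in $L^1$ and in $L^2$, and $\|\cF f-g\|_\infty\to0$. Hence the real function $f'_k=f-\cF^{-1}g$ satisfies
$$
\|f'_k-f_k\|_2\to0,\qquad\|\cF f'_k\|_\infty\to0,\qquad\|f_k'\|_\infty\le V^{-1/2}+\|g\|_1\to0 .
$$
Multiplying by a wide Gaussian of height one and convolving with a narrow Gaussian of mass one increases neither supremum. We may thus assume that $f'_k$ is a Schwartz function. By interpolation, $\|f_k'\|_4+\|\cF f_k'\|_4\to0$.

\subsection{The quadratic variation}

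We check the last hypothesis of Lemma \ref{l:four} for any four of the $f_k'$. Fix a generic $M$. By \eqref{eq:generic} we may return to the $f_k$, which are bounded by $V^{-1/2}\one_{\Omega'}$ with $\Omega'=\{N\in I,\ u\in B\}$. Taking the first two linear forms in $\cI_M$ as variables, we find
$$
|\cI_M|\ll_M\operatorname{Prob}(px+qy\in\Omega'),
$$
where $p,q\ne0$ depend only on $M$, and $x,y$ are independent uniform points of $\Omega'$. The variables $\log(b/N(x))$ and $\log(b/N(y))$ are tight, whereas $\big|\log|x_i/y_i|\big|\to\infty$ in probability for each $i$. So with probability tending to one,
$$
\frac{|N(px+qy)|}{b}\gg_M\frac1b\prod_i\max(|x_i|,|y_i|)=\frac{\sqrt{N(x)N(y)}}{b}\exp\Big(\frac12\sum_i\big|\log|x_i/y_i|\big|\Big).
$$
The right-hand side tends to infinity in probability. Thus $\cI_M\to0$.

Lemma \ref{l:four} now gives
$$
\bE\big((Df_k')^2(Df_l')^2\big)=(1+2\cdot\one_{\{k=l\}})\,\bE Y_k^2\,\bE Y_l^2+o(1).
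$$
Since $\sum_k\bE Y_k^2\to\sigma^2$ and $\bE Y_k^2\ll1/n$, Fatou's lemma yields
$$
\bE\Big(\sum_kZ_{n,k}^2-\sigma^2\Big)^2\ll\frac1n,\qquad\sum_k\bE Z_{n,k}^4\ll\frac1n .
$$
So as $n\to\infty$ we have $\max_k|Z_{n,k}|\to0$ in $L^2$ and $\sum_kZ_{n,k}^2\to\sigma^2$ in probability. For an array of martingale differences, these two conditions imply that $\sum_kZ_{n,k}$ converges to the centred Gaussian law of variance $\sigma^2$ (McLeish \cite[Th.~2.3]{McL}). The law of this sum does not depend on $n$, so it is that Gaussian law. \qed

\section{The Central Limit Theorem in low dimensions}\label{sec:low}

Here we prove Theorem \ref{th:clt}(i) for any $d\ge3$ when $a\ll1+\ell$. We follow the method of cumulants as in \cite{BG0,BG1,BG2}. To reach $d=3$ and the sharp range, we apply mixing to the truncation error too, and we bound the clustered tuples by \eqref{eq:pairs}.

Call a centred family $Y_T$, bounded in $L^2$, \emph{asymptotically normal} if $\bE e^{itY_T}-\exp(-t^2\bE Y_T^2/2)\to0$ for all $t$. This holds if for every $\eps>0$ there is an asymptotically normal family $Y_T'$ with $\limsup\|Y_T-Y'_T\|_2\le\eps$.

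\begin{proposition}\label{p:low}
Fix a real $\phi\in C_c^\infty(\bR)$. Let $\delta>0$ and $r_0\in\bR$ be bounded functions of $T$ with $\delta W\to\infty$. Then
$$
(\delta W)^{-1/2}D\Big(\phi\Big(\frac{N-r_0}{\delta}\Big)\one_{\pm B}(u)\Big)
$$
is asymptotically normal.
\end{proposition}

\begin{proof}
Fix $K$, and put
$$
g=\eta(u)\sum_{0<|k|\le K}\phi\Big(\frac{k^dN-r_0}\delta\Big),\qquad F_0=Pg .
$$
For a function $F$ on $\cL_d$ write
$$
\Upsilon(F)=(\delta W)^{-1/2}\sum_{w\in\pm B\cap\bZ^d}(F\circ\sa_{-w}-\bE F).
$$
By \eqref{eq:iso}, our variable differs from $\Upsilon(F_0)$ by $O(K^{1-d/2})+o(1)$ in $L^2$. So it suffices to treat $\Upsilon(F_0)$, and constants may now depend on $K$.

The function $g$ is bounded. It vanishes outside a symmetric set $U$ of volume $O(\delta)$, which lies in a fixed ball and in the cone $\{u\in\supp\eta\}$. Put $X=P\one_U$, so that $|F_0|\le C_0X$ for a constant $C_0$. Let
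$$
\cH(\Lambda)=\sum_{x\in\Lambda}(1+|x|^2)^{-d}.
$$
This function is smooth and square-integrable, and it is at least a constant times the reciprocal of the length of a shortest non-zero vector. Moreover $|Z\cH|\ll_Z\cH$ and $|ZF_0|\ll_Z\delta^{-\deg Z}\cH$. Fix a smooth $\theta:\bR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We split $F_0=F+R$, in one of two ways.

If $\delta\to0$, take $F=F_0\,\theta(F_0/C_0)\,\theta(\delta\cH)$. Then $|R|\le C_0X$, and $R=0$ when $X\le1$ and $\cH\le1/\delta$. By \eqref{eq:pairs},
$$
\|R\|_2^2\ll\bE X(X-1)+\lambda_d(\cH>1/\delta)\ll\delta^2 .
$$
Also $\|ZR\|_2\ll\delta^{-O(1)}$. By \eqref{eq:mix},
$$
\|\Upsilon(R)\|_2^2\ll\delta^{-1}\sum_{w\in\ga\cap\bZ^d}\min\big(\delta^2,\delta^{-O(1)}e^{-c|w|}\big)\ll\delta\log^{d-1}(1/\delta)\to0 .
$$

Otherwise we may assume that $\delta$ has a positive limit and that $r_0$ converges. At a cost of $o(1)$ in $L^2$, we may then take both to be constant. Let $F=F_0\,\theta(\cH/L)$ for a large fixed $L$. Then $|ZR|\ll_Z\cH\one_{\{\cH\ge L\}}$ uniformly in $L$. By \eqref{eq:mix}, $\|\Upsilon(R)\|_2$ is arbitrarily small for large $L$, uniformly in $T$.

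In both cases it remains to treat $\Upsilon(F)$, where $F\in C_c^\infty(\cL_d)$ satisfies $|F|\ll\min(1,X)$ and $\cS(F)\ll\delta^{-O(1)}$. Fix $r\ge3$. Every joint cumulant of $r$ translates of $F$ is $O(\delta)$. If two of the $w_i$ are further apart than the diameter of $\supp\eta$, the corresponding translates of $U$ are disjoint. Then \eqref{eq:pairs} shows that every product of moments in the cumulant is $O(\delta^2)$. We sort the tuples by their diameter and use \eqref{eq:cum}. The $r$th cumulant of $\Upsilon(F)$ is then
$$
\ll(\delta W)^{-r/2}\,W\Big(\delta+\sum_{m\ge1}m^{(d-1)(r-1)}\min\big(\delta^2,\delta^{-O(1)}e^{-c_rm}\big)\Big)\ll(\delta W)^{1-r/2}.
$$
This tends to zero, so $\Upsilon(F)$ is asymptotically normal by the criterion of Fr\'echet and Shohat \cite{FS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}(i) when $a\ll1+\ell$]
If $b$ is bounded, use \eqref{eq:product}, approximate $\one_{(0,1)}$ in $L^2$ by $\phi\in C_c^\infty(\bR)$, and apply Proposition \ref{p:low} with $\delta=\ell$ and $r_0=a$. Here $\delta W=V\to\infty$.

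If $b\to\infty$, then $\ell\asymp b$, so $V\asymp bW$ and $V^*\asymp W/b$. We may assume that $a/b$ converges. We have $A\,G(Wr)=b\,\phi_{a/b}(br)$, where $\phi_t(r)=\re\int g_{(t,1)}(r,v)\,dv$. By Lemma \ref{l:phase}, $\phi_t\in L^2$ and $\|\phi_t-\phi_{t'}\|_2^2\ll|t-t'|$. Approximate the limit of $\phi_{a/b}$ by $\phi\in C_c^\infty(\bR)$. The claim now follows from \eqref{eq:dual}, Proposition \ref{p:voronoi}, and Proposition \ref{p:low} with $\delta=1/b$ and $r_0=0$. This time $\delta W\asymp V^*\to\infty$.
\end{proof}

\section{The non-Gaussian range}

\subsection{Poisson approximation with oscillating phases}

The function $G$ oscillates at a rate which may be as large as a power of $T$. The next result places no restriction on this rate. Its proof uses only second moments.

\begin{proposition}\label{p:poisson}
Let $\Psi$ be a real continuous function of compact support on $(\bR\setminus\{0\})\times\bT^2$, even in the first variable if $d$ is odd. Let $\beta\in\bR^2$ depend arbitrarily on $T$, and put $\psi(y)=\Psi(y,|y|^{1/d}\beta)$. Then
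$$
\bE\exp\Big(iP\big(\psi(WN)\one_{-B}(u)\big)\Big)=\exp\Big(\frac1{2\zeta(d)}\int_\bR(e^{i\psi(y)}-1)\,dy\Big)+o(1).
$$
\end{proposition}

\begin{proof}
For an even function $h$ with $|1+h|\le1$, let $\Pi(h)=\prod(1+h(x))$, the product being over the pairs $\pm x$ of primitive vectors. If $h$ vanishes outside a symmetric set $U$ and $X=P\one_U$, then
\begin{equation}\label{eq:Pi}
|\Pi(h)-1|\le2X,\qquad|\Pi(h)-1-Ph|\le3X(X-1).
\end{equation}
Also $\|\Pi(h)-\Pi(h')\|_1\le\|h-h'\|_1$. We have to evaluate $\bE\Pi(h)$ for $h=(e^{i\psi(WN)}-1)\one_{-B}(u)$. By the last inequality and \eqref{eq:folner}, we may replace $u$ by $u^{1/W}$. Convolving with a smooth even kernel in $y$ and a Fej\'er kernel on $\bT^2$, we may also replace $e^{i\Psi}-1$ by a finite sum
$$
H(y,\theta)=\sum_{m\in\bZ^2}H_m(y)\,e(m\cdot\theta),\qquad H_m\in C_c^\infty(\bR\setminus\{0\}),\quad|1+H|\le1 .
$$

\emph{Step 1: sorting the frequencies.} We may assume that all ratios $(1+|m\cdot\beta|)/(1+|m'\cdot\beta|)$ with $m,m'\in\bZ^2$ converge in $[0,\infty]$. The sets $\{m:\ |m\cdot\beta|\ll1+|m'\cdot\beta|\}$ are nested primitive subgroups of $\bZ^2$. They form a chain $M_0\subset\cdots\subset M_q=\bZ^2$ with $q\le2$. Thus there are scales $1=\omega_0<\cdots<\omega_q$, with $\omega_j\to\infty$ for $j\ge1$, such that $m\cdot\beta$ is bounded for $m\in M_0$ and $|m\cdot\beta|\asymp_m\omega_j$ for $m\in M_j\setminus M_{j-1}$. Put
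$$
\phi_j(y)=\sum_{m\in M_j}H_m(y)\,e(|y|^{1/d}m\cdot\beta),\qquad\phi_{-1}=0 .
$$
Restricting the sum to $M_j$ amounts to averaging $H$ over a closed subgroup of $\bT^2$, so $|1+\phi_j|\le1$. Differentiation and integration by parts give, uniformly in $y$,
\begin{equation}\label{eq:scales}
|\phi_j'(y)|\ll\omega_j,\qquad\Big|\int_{-\infty}^y(\phi_j-\phi_{j-1})\Big|\ll\frac1{\omega_j}.
\end{equation}

\emph{Step 2: cutting into slabs.} Fix a large $n$, and put
$$
h_{k,j}=\phi_j(WN)\,\one_{B_k^-}(u^{1/W}),\qquad\Pi_{k,j}=\Pi(h_{k,j})\ \ (j\ge0),\qquad\Pi_{k,-1}=1+\bE Ph_{k,0}.
$$
We want to compute $\bE\prod_k\Pi_{k,q}$. The $h_{k,j}$ vanish outside disjoint symmetric sets $U_k$ of volume $O(1/n)$. Let $X_k=P\one_{U_k}$. For large $n$ the constant $\Pi_{k,-1}$ is a convex combination of $1$ and values of $1+\phi_0$, so all $|\Pi_{k,j}|\le1$. By \eqref{eq:pairs}, \eqref{eq:Pi} and \eqref{eq:scales}, the difference $\Delta_{k,j}=\Pi_{k,j}-\Pi_{k,j-1}$ satisfies
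\begin{equation}\label{eq:Delta}
|\Delta_{k,j}|\ll X_k+1/n,\qquad\|\Delta_{k,j}-Q(h_{k,j}-h_{k,j-1})\|_1\ll n^{-2}+o(1).
\end{equation}

\emph{Step 3: removing the fastest factor.} For $j\ge0$, call $k/n+\tau^{-1}\log\omega_j$ the \emph{level} of $(k,j)$. We go through the $O(n)$ pairs $(k,j)$ in order of non-increasing level, each time replacing $\Pi_{k,j}$ in the product by $\Pi_{k,j-1}$.

Consider the step for a pair $(k,j)$ of level $t$. The expectation changes by the mean of $\Delta_{k,j}$ times the other current factors. Each of these is either constant or of level at most $t$. At most six of them have level in $(t-2/n,t]$. Replacing one such factor $\Pi_{l,i}$ by $1$ costs $O(\bE[(X_k+1/n)X_l])=O(n^{-2})$.

Let $Y$ be the product of the factors that remain, and let $S=e^{-\tau(t-1/(2n))}$. If $(l,i)$ has level at most $t-2/n$ and $|s|\le S$, then \eqref{eq:shear} and \eqref{eq:scales} give
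$$
\|h_{l,i}\circ\sn_s-h_{l,i}\|_1\ll\omega_i\,S\,e^{\tau(l+1)/n}\le e^{-\tau/(2n)} .
$$
So $Y\circ\sn_s-Y\to0$ in $L^1$, and hence in $L^2$, uniformly in $s$. The same two formulas give
$$
\|\cA_S(h_{k,j}-h_{k,j-1})\|_\infty\ll(\omega_j\,S\,e^{\tau k/n})^{-1}=e^{-\tau/(2n)} .
$$
This function has bounded $L^1$-norm, so it tends to zero in $L^2$. By \eqref{eq:average} and \eqref{eq:Delta}, the step changes the expectation by $O(n^{-2})+o(1)$.

Summing over all steps, and using $\bE Ph_{k,0}\ll1/n$, we obtain
$$
\bE\prod_k\Pi_{k,q}=\exp\Big(\frac1{2\zeta(d)}\int\phi_0\Big)+O(1/n)+o(1).
$$
By \eqref{eq:scales}, $\int\phi_0=\int\phi_q+o(1)$. It remains to let $n\to\infty$.
\end{proof}

\subsection{The limit laws}

Let $G$ be given by \eqref{eq:G}, and put
$$
\Gamma(y)=2\sum_{k\ge1}G(k^dy),\qquad\beta=(\beta_1,\beta_2)=\big(d(b/W)^{1/d},\,d(a/W)^{1/d}\big).
$$
Since $J$ is bounded, $|\Gamma(y)|\ll|y|^{-1/\alpha}$ uniformly in $T$.

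\begin{theorem}[Infinitely divisible approximation]\label{th:id}
Let $d\ge3$ and $V^*=O(1)$. Then for every $t\in\bR$,
$$
\bE e^{it\cD_T/A}=\exp\Big(\frac1{2\zeta(d)}\int_\bR\big(e^{it\Gamma(y)}-1-it\Gamma(y)\big)\,dy\Big)+o(1).
$$
\end{theorem}

\begin{proof}
By \eqref{eq:Dbound}, \eqref{eq:dual} and Proposition \ref{p:voronoi}, we may replace $\cD_T/A$ by
$$
D\big(G(WN)\one_{-B}(u)\big)=Q\big(\Gamma(WN)\one_{-B}(u)\big).
$$
The integrals $\int_{|y|<\eps}|\Gamma|$ and $\int_{|y|>1/\eps}\Gamma^2$ tend to zero with $\eps$, uniformly in $T$. By \eqref{eq:iso} we may therefore multiply $\Gamma$, on both sides of the claim, by a fixed even continuous cutoff with compact support in $\bR\setminus\{0\}$.

We have $b/W\ge1/V^*\gg1$. Assume that $a/b$, $b/W$ and $a/W$ converge, the last two possibly to $\infty$. Consider either term of \eqref{eq:G}. If its parameter $b/W$ or $a/W$ has a finite limit, the term converges locally uniformly on $\bR\setminus\{0\}$. (If $a/W\to0$, then $a/b\to0$ and the second term tends to zero.) If the parameter tends to infinity, we use \eqref{eq:J}. In all cases
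$$
\Gamma(y)=\Psi(y,|y|^{1/d}\beta)+o(1)
$$
locally uniformly, for a fixed continuous function $\Psi$. Now apply Proposition \ref{p:poisson} and subtract the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Here $V^*\asymp W/b\to0$, $\beta_1\to\infty$ and $\beta_2=\vartheta\beta_1$. By \eqref{eq:J},
$$
\Gamma(y)=\frac{\kappa(y)}{\pi\sqrt d}\,|y|^{-1/\alpha}\,\Phi_\vartheta(\beta_1|y|^{1/d})+o(1),\qquad\Phi_\vartheta(s)=\Phi(s)-\vartheta^{(d-1)/2}\Phi(\vartheta s),
$$
locally uniformly. The function $\Phi_\vartheta$ is uniformly almost periodic, so its values on long intervals have a limit distribution $\mu$. Let $\nu$ be the image of the measure $(\kappa\zeta(d))^{-1}dy\,d\mu(z)$ on $(0,\infty)\times\bR$ under
$$
(y,z)\mapsto\frac{\kappa}{\pi\sqrt d}\,y^{-1/\alpha}z .
$$
The exponent in Theorem \ref{th:id} converges to that in \eqref{eq:LK}, and integrating in $y$ gives the stated tails of $\nu$. Finally, $\Phi_\vartheta$ has mean zero and its lowest frequency has a non-zero coefficient. So it takes both signs, and $c_\pm>0$.
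\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}(ii)]
Suppose that $V$ is bounded along a sequence. Then $|\Lambda\cap\Omega_T|$ is a non-negative integer of bounded mean, so its law has an atom of mass bounded away from zero. No normalization can then have a continuous limit law.

Suppose next that $V^*$ is bounded along a sequence. Let $\nu_T$ be the image of $dy/(2\zeta(d))$ under $\Gamma$. Then $\nu_T(\{|x|>s\})\ll s^{-\alpha}$. So along a subsequence, $\nu_T$ converges vaguely on $\bR\setminus\{0\}$ to a measure $\nu$, and by Theorem \ref{th:id} the variables $\cD_T/A$ converge to the law \eqref{eq:LK}. If $\nu\ne0$, this law is neither degenerate nor Gaussian, by uniqueness of the L\'evy--Khinchin representation. The theorem on convergence of types then excludes a Gaussian limit under any normalization.

It remains to rule out $\nu=0$. In that case $\Gamma\to0$ in measure, and so in $L^2(1,\infty)$ by dominated convergence. M\"obius inversion gives $\|G\|_{L^2(1,\infty)}\le\zeta(d/2)\|\Gamma\|_{L^2(1,\infty)}\to0$. On the other hand,
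$$
\beta_1\ge\beta_1-\beta_2\ge\frac{\beta_1\ell}{db}=(V^*)^{-1/d}\gg1,\qquad(a/b)^{1-1/\alpha}=(\beta_2/\beta_1)^{(d-1)/2}\le\beta_2/\beta_1 .
$$
Inserting \eqref{eq:J} into \eqref{eq:G}, we find, uniformly in $T$ and $S\ge1$,
$$
\frac1S\int_S^{2S}z^{d/\alpha}G(z^d)\cos\Big(2\pi\beta_1z+\frac{d-3}4\pi\Big)\,dz=\frac{\kappa}{4\pi\sqrt d}+O(1/S).
$$
For a large fixed $S$, this contradicts $G\to0$ in $L^2(1,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{Central limit theorems in multiplicative Diophantine approximation}, arXiv:2601.13726.

\bibitem{BG0} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems in the geometry of numbers}, arXiv:1706.09218.

\bibitem{BG1} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020); numbering as in arXiv:1706.09167.

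\bibitem{BG2} M. Bj\"orklund and A. Gorodnik, \emph{Counting in generic lattices and higher rank actions}, arXiv:2101.04931.

\bibitem{BG3} M. Bj\"orklund and A. Gorodnik, \emph{Poisson approximation and Weibull asymptotics in the geometry of numbers}, arXiv:2201.05116.

\bibitem{BL} P. M. Bleher and J. L. Lebowitz, \emph{Energy-level statistics of model quantum systems: universality and scaling in a lattice-point problem}, J. Stat. Phys. 74 (1994).

\bibitem{Das} S. Das, \emph{Central limit theorems for lattice point counting on tessellated domains}, arXiv:2406.05429.

\bibitem{DF} D. Dolgopyat and B. Fayad, \emph{Deviations of ergodic sums for toral translations II. Boxes}, arXiv:1211.4323.

\bibitem{DFV} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017), 1--35.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

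\bibitem{FS} M. Fr\'echet and J. Shohat, \emph{A proof of the generalized second-limit theorem in the theory of probability}, Trans. Amer. Math. Soc. 33 (1931), 533--543.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HR} C. P. Hughes and Z. Rudnick, \emph{On the distribution of lattice points in thin annuli}, arXiv:math/0304129.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999), 451--494.

\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.

\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. USA 33 (1947), 333--338.

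\bibitem{Sch} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960), 516--529.

\bibitem{SS} A. Str\"ombergsson and A. S\"odergren, \emph{On the generalized circle problem for a random lattice in large dimension}, Adv. Math. 345 (2019), 1042--1074.

\bibitem{Tre} J. Trevisan, \emph{Lattice counting problem}, arXiv:2105.05174.

\end{thebibliography}

\end{document}
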